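\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\vp}{\varphi}
\newcommand{\qs}{\boldsymbol{q}}
\newcommand{\QS}{\boldsymbol{Q}}
\newcommand{\half}{\mathsf{half}}
\newcommand{\Sfive}{\mathbf{S5}}
\newcommand{\Log}{\mathop{\mathrm{Log}}\nolimits}
\newcommand{\xd}{\mathit{xd}}
\newcommand{\cd}{\mathit{cd}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\C}{\mathfrak{C}}

\title{Fusions of One-Variable Modal Logics\\ without Kripke Completeness}
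\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when decidability is preserved under fusions of one-variable first-order modal logics, and of propositional modal logics sharing an $\Sfive$ modality, if Kripke completeness is not assumed. Call a logic divisible if it gains no new theorems from the assumption that a fresh predicate cuts a given one into two non-empty parts. We show that local and global decidability transfer for all divisible logics. These include all Kripke complete one-variable logics and all commutators and semicommutators with $\Sfive$. The condition is exact: a decidable one-variable logic has decidable fusions with all decidable Kripke complete ones if and only if it is divisible or forces one-element domains. Finally, we show that Kripke completeness, which is known to transfer with one variable, does not transfer with two or more, even for recursively enumerable logics with constant domains.
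\end{abstract}

\section{Introduction}

Fusions of propositional modal logics are well understood. The fusion of two consistent normal logics is conservative over both~\cite{Thomason} and inherits Kripke completeness~\cite{KW,FS}. It also inherits decidability of the local and global consequence, whether or not the components are Kripke complete~\cite{Wolter,BGT}. Kontchakov, Shkatov and Wolter~\cite{KSW} have recently taken up the first-order case. They prove that completeness and decidability transfer for Kripke complete one-variable logics without equality. They obtain the same for propositional logics that share an $\Sfive$ modality and are complete for so-called $E$-homogeneous Kripke models, which addresses a problem of Baader, Ghilardi and Tinelli~\cite{BGT}. Two of the questions left open in~\cite{KSW} are whether transfer can be had without Kripke completeness, and whether completeness transfers for full first-order modal logics.

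We answer the first question for decidability, and the second in the negative. We write the shared modality as $\forall$ and call a logic \emph{divisible} if the global assumption
\[
\half(p,q)\ =\ \exists p\to\exists(p\land q)\land\exists(p\land\neg q)
\]
yields no new theorems that do not contain $q$. Our first result is that this is all one needs.

\begin{mtheorem}[Divisible Fusion]\label{thm:A}
Local and global decidability are preserved under fusions of divisible logics, and so is divisibility. All Kripke complete one-variable logics, all logics admitting $E$-homogeneous models, and the one-variable logics $\mathcal{Q}\Lambda$ and $\mathcal{Q}\Lambda+\mathit{BF}$, for every propositional modal logic $\Lambda$, are divisible.
\end{mtheorem}

This contains all the decidability transfer theorems of~\cite{KSW} and also applies to incomplete logics. The proof is algebraic, in the tradition of~\cite{Thomason,Wolter}. Once divisibility is identified as the right hypothesis, the global case is an instance of Ghilardi's method of combination over a model completion~\cite{Ghilardi,GS}; we include the short argument. The new part is the local case, where only the theorems of the components are assumed to be decidable. Here we repair a valuation that is correct near a point, one letter at a time, until it is correct everywhere. This step plays the role of the Boolean Gaussian elimination of~\cite{BGT}.

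One would like to have no hypothesis at all, as in the propositional case. This is impossible, and divisibility marks the exact boundary.

\begin{mtheorem}[Dichotomy]\label{thm:B}
Let $L$ be a \textup{(}globally\textup{)} decidable logic with an $\Sfive$ modality.
\begin{enumerate}
\item $L\otimes L'$ is \textup{(}globally\textup{)} decidable for every \textup{(}globally\textup{)} decidable $L'$ admitting $E$-homogeneous models iff $L$ is divisible.
\item Suppose $L$ is a one-variable logic. Then $L\otimes L'$ is \textup{(}globally\textup{)} decidable for every \textup{(}globally\textup{)} decidable Kripke complete one-variable logic $L'$ iff $L$ is divisible or contains $\exists x\,P(x)\to\forall x\,P(x)$.
\end{enumerate}
\end{mtheorem}

In particular, decidability is not preserved under fusions of arbitrary one-variable logics. Unlike the non-transfer results of~\cite{KSW}, this needs no equality and concerns the axiomatically defined fusion. Theorem~\ref{thm:B} is a modal counterpart of the result of Przybocki, Toledo and Zohar~\cite{PTZ} that stable infiniteness is the exact condition for Nelson--Oppen combination. From them and from~\cite{Bonacina} we borrow the idea of a decidable test theory that hides an undecidable set. Our test logic has finitely many modalities, and it has to be combined with logics whose domains may have only two elements.

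Our last result shows that the completeness transfer of~\cite{KSW} is optimal in the number of variables.

\begin{mtheorem}[Fusion with Two Variables]\label{thm:C}
Kripke completeness is not preserved under fusions of full first-order modal logics, or of their $n$-variable fragments for any $n\geq2$. This holds for recursively enumerable logics without equality, and for expanding as well as constant domains.
\end{mtheorem}

An earlier incomplete combination, due to Gasquet~\cite{Gasquet}, mixes a logic with the Barcan formula and a logic without it. Our components are complete for the same semantics, and one of them is $\mathbf{QS5}$. On the positive side, canonicity is known to transfer~\cite{SS}.

\section{Preliminaries}

An \emph{$E$-logic} with signature $M$ is a normal propositional modal logic with a finite set $M$ of boxes and a further box $\forall$ satisfying $\Sfive$. The dual of $\forall$ is $\exists$. Reading $p$ as $P(x)$ and $\forall$ as $\forall x$, we identify \emph{one-variable logics} with the $E$-logics that contain $\Box\forall p\to\forall\Box p$ for all $\Box\in M$; see~\cite[Section~2]{KSW}. The converse implications are the Barcan formulas $\mathit{BF}$. For a propositional logic $\Lambda$, the least one-variable logic containing it is $\mathcal{Q}\Lambda$. Thus $\mathcal{Q}\Lambda$ and $\mathcal{Q}\Lambda+\mathit{BF}$ are the semicommutator and the commutator of $\Lambda$ with $\Sfive$. The \emph{fusion} $L_1\otimes L_2$ of $E$-logics with disjoint signatures is the least $E$-logic containing both.

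We write $\vdash^*_L$ for the global consequence of $L$ and call $L$ \emph{globally decidable} if this relation is decidable. A globally decidable logic is decidable. With $\boxdot\vp=\forall(\vp\land\bigwedge_{\Box\in M}\Box\vp)$, the deduction theorem reads
\begin{equation}\label{eq:ded}
\vp\vdash^*_L\psi\quad\text{iff}\quad\boxdot^n\vp\to\psi\in L\ \text{ for some }n.
\end{equation}

For a Kripke frame $\F=(W,(R_\Box)_{\Box\in M})$ and a set $\Delta\neq\emptyset$, let $\F\times\Delta$ be the frame on $W\times\Delta$ in which each $R_\Box$ acts on the first coordinate, and $\forall$ is interpreted by the equivalence $E$ with classes $\{w\}\times\Delta$. Models on these frames are the constant domain models (\emph{$\cd$-models}) on $\F$. In \emph{$\xd$-models} the domains may grow along the $R_\Box$. For $d\in\{\xd,\cd\}$, the set of formulas true in all $d$-models on frames from a class $\mathcal{C}$ is $\Log_d\mathcal{C}$. Logics of this form are \emph{$d$-complete}, or \emph{Kripke complete}. An $E$-logic \emph{admits $E$-homogeneous models}~\cite{KSW} if, for all sufficiently large infinite $\kappa$, each non-theorem is refuted in a model on a frame for the logic in which every formula holds at $0$ or $\kappa$ points of every $E$-class.

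An \emph{$L$-algebra} is a Boolean algebra with operators validating $L$. Recall that $\vp\not\vdash^*_L\psi$ iff $\vp(\bar a)=1$ and $\psi(\bar a)\neq1$ for some tuple $\bar a$ in a countable $L$-algebra. An element $e$ is \emph{closed} if $\forall e=e$. Elements $a$ and $b$ \emph{agree on} $e$ if $e\land a=e\land b$, and in that case $\Box a$ and $\Box b$ agree on $\boxdot e$. An \emph{$\Sfive$-formula} uses only the Booleans and $\forall$. If two tuples agree on a closed element, then so do the values of any $\Sfive$-formula at them.

A \emph{type} over a tuple $\bar x$ of letters is a conjunction that contains each letter either negated or unnegated. A \emph{quasistate} is a non-empty set $\qs$ of types. For a quasistate $\qs$ and a set $\QS$ of quasistates, put
\[
\hat\qs\ =\ \forall\bigvee\nolimits_{t\in\qs}t\ \land\ \bigwedge\nolimits_{t\in\qs}\exists t,\qquad\qquad
\hat\QS\ =\ \bigvee\nolimits_{\qs\in\QS}\hat\qs .
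\]
For any tuple $\bar a$, the elements $\hat\qs(\bar a)$ are closed and pairwise disjoint, and their join is $1$. The \emph{spectrum} of $\bar a$ is $\QS(\bar a)=\{\qs\mid\hat\qs(\bar a)\neq0\}$. So $\hat\QS(\bar a)=1$ iff $\QS(\bar a)\subseteq\QS$. Embeddings preserve spectra, the spectrum of a tuple in a product is the union of the spectra of its projections, and the spectrum of a subtuple of $\bar a$ consists of the restrictions of the members of $\QS(\bar a)$. For $t\in\qs$, the formula $\hat\qs\land t$ decides every $\Sfive$-formula $\chi(\bar x)$ in $\Sfive$. Hence
\begin{equation}\label{eq:spec}
\chi(\bar a)=1\quad\text{iff}\quad\hat\qs\to\chi\in\Sfive\ \text{ for all }\qs\in\QS(\bar a).
\end{equation}

\section{Fusions of Divisible Logics}\label{sec:transfer}

This section proves Theorem~\ref{thm:A} in a more detailed form.

\begin{definition}
An $E$-logic $L$ is \emph{divisible} if $\half(p,q)\vdash^*_L\vp$ implies $\vp\in L$ whenever the letter $q$ differs from $p$ and does not occur in $\vp$. In an algebra, $b$ \emph{halves} $a$ if $\half(a,b)=1$.
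\end{definition}

\begin{theorem}\label{thm:transfer}
Let $L_1$ and $L_2$ be consistent divisible $E$-logics with disjoint signatures $M_1$ and $M_2$. Then
\begin{itemize}
\item $L_1\otimes L_2$ is divisible and is conservative over $L_1$ and $L_2$, also for the global consequence\textup{;}
\item $L_1\otimes L_2$ is \textup{(}globally\textup{)} decidable iff both $L_1$ and $L_2$ are \textup{(}globally\textup{)} decidable.
\end{itemize}
\end{theorem}

We first check that the theorem covers the logics listed in Theorem~\ref{thm:A}.

\begin{lemma}\label{lem:examples}
Kripke complete one-variable logics, logics admitting $E$-homogeneous models, and all logics $\mathcal{Q}\Lambda$ and $\mathcal{Q}\Lambda+\mathit{BF}$ are divisible.
\end{lemma}
\begin{proof}
Let $\vp\notin L$, and let $q\neq p$ not occur in $\vp$. We must refute $\vp$ while making $\half(p,q)$ true everywhere. If $L=\Log_d\mathcal{C}$, take a countermodel, replace each individual by two indistinguishable copies, and make $q$ true of the first copy only. In an $E$-homogeneous countermodel, $p$ holds at no point or at infinitely many points of each $E$-class, so a suitable value of $q$ exists.

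Now let $L$ be $\mathcal{Q}\Lambda$ or $\mathcal{Q}\Lambda+\mathit{BF}$, and let $A$ be an $L$-algebra refuting $\vp$. On $A\times A$, let the Booleans and all $\Box\in M$ act coordinatewise, and put $\forall(a,b)=(\forall(a\land b),\forall(a\land b))$. This algebra validates $\Lambda$ and $\Sfive$. The coordinates of $\Box\forall(a,b)$ are $\Box\forall(a\land b)$ and those of $\forall\Box(a,b)$ are $\forall\Box(a\land b)$, so it is an $L$-algebra. The diagonal is a copy of $A$, and $(1,0)$ halves each of its elements.
\end{proof}

\begin{example}
There are decidable divisible one-variable logics that are Kripke incomplete even as propositional logics, and so lie outside the scope of~\cite{KSW}. Let $\Lambda$ be decidable and Kripke incomplete~\cite{Cresswell}. Let $L$ be the logic of those algebras in which $\Box a=\Box\forall a$ is always closed and the closed elements form a $\Lambda$-algebra. If $A$ is such an algebra, then so is $A^m$, where $\forall$ and $\Box$ send $(a_1,\dots,a_m)$ to the constant tuples with values $\forall\bigwedge_ia_i$ and $\Box\bigwedge_ia_i$. The case $m=2$ shows that $L$ is divisible. Each $\vp$ is effectively equivalent in $L$ to a formula $\bigvee_t(t\land\vp_t)$, where the $\vp_t$ are built from the $\hat\qs$ by the Booleans and $\Box$. Then $\vp\in L$ iff all $\exists t\to\vp_t$ are in $L$. The algebras $A^m$ show that the values of the $\hat\qs$ can be any partition of $1$ in any $\Lambda$-algebra, so $L$ reduces to $\Lambda$. Finally, the $E$-classes of a frame for $L$ form a frame for $\Lambda$, and $\Lambda$ is the logic of the closed elements. So $L$ is incomplete.
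\end{example}

The proof of Theorem~\ref{thm:transfer} rests on three algebraic lemmas. Call an algebra \emph{rich} if it is countable and non-trivial, each of its elements is halved by some element, and its closed elements form an atomless Boolean algebra.

\begin{lemma}\label{lem:rich}
If $L$ is divisible, then every non-trivial countable $L$-algebra $A$ embeds into a rich $L$-algebra.
\end{lemma}
\begin{proof}
Fix $a\in A$. Take letters $p_c$, for $c\in A$, and one more letter $q$. Let $\Gamma$ consist of the formulas in the $p_c$ that have value $1$ under $p_c\mapsto c$. Let $B$ be the algebra of formulas in all these letters modulo the global consequences of $\Gamma\cup\{\half(p_a,q)\}$. Then $B$ is a countable $L$-algebra, $c\mapsto[p_c]$ is a homomorphism, and $[q]$ halves $[p_a]$. Suppose $[p_c]=1$. By~\eqref{eq:ded}, $\half(p_a,q)\vdash^*_L\boxdot^n\gamma\to p_c$ for some $\gamma\in\Gamma$ and some $n$. Divisibility gives $\boxdot^n\gamma\to p_c\in L$, whence $c=1$. So $A$ embeds into $B$.

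Also, $A$ embeds diagonally into its direct square, where no non-zero closed element of $A$ is an atom among the closed elements. Alternate the two steps in a chain of length $\omega$, treating every element at some stage. The union is rich.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $\bar a$ be a tuple in a rich algebra, and let $\QS'$ be a set of quasistates over $(\bar x,y)$ whose restrictions to $\bar x$ form the set $\QS(\bar a)$. Then $\QS(\bar a,b)=\QS'$ for some $b$.
\end{lemma}
\begin{proof}
For each $\qs\in\QS(\bar a)$, partition $\hat\qs(\bar a)$ into non-zero closed elements $e_{\qs'}$, one for each $\qs'\in\QS'$ restricting to $\qs$. The elements $c=e_{\qs'}\land t(\bar a)$, for $t\in\qs$, satisfy $\exists c=e_{\qs'}$, and together they partition $1$. Let $b$ agree on $c$ with $1$ if $\qs'$ contains $t\land y$ but not $t\land\neg y$, with $0$ in the opposite case, and with an element halving $c$ if $\qs'$ contains both. Then $\hat\qs'(\bar a,b)=e_{\qs'}$ for all $\qs'\in\QS'$.
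\end{proof}

From now on, $L_1$ and $L_2$ are as in Theorem~\ref{thm:transfer}, and $L=L_1\otimes L_2$.

\begin{lemma}\label{lem:join}
For $i=1,2$, let $\bar a_i$ be a tuple in a non-trivial countable $L_i$-algebra $A_i$, and suppose $\QS(\bar a_1)=\QS(\bar a_2)$. Then there are a rich $L$-algebra $C$ and embeddings of the $A_i$ into the $M_i$-reducts of $C$ that send $\bar a_1$ and $\bar a_2$ to the same tuple.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:rich}, we may assume that both $A_i$ are rich. Going back and forth with Lemma~\ref{lem:extend}, extend $\bar a_1$ and $\bar a_2$ to enumerations of $A_1$ and $A_2$ whose corresponding initial segments have equal spectra. By~\eqref{eq:spec}, matching the enumerations gives a bijection that preserves the Booleans and $\forall$. Use it to transport the operators of $M_2$ to $A_1$.
\end{proof}

Applied to empty tuples, the lemma shows that every non-trivial countable $L_i$-algebra embeds into a reduct of a rich $L$-algebra. This gives conservativity, and hence the `only if' claims of the theorem.

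We next separate the two signatures. Fix finitely many formulas of $L$, with letters $\bar p$. List their subformulas that begin with a box from $M_1\cup M_2$ as $\Box_{(1)}\chi_1,\dots,\Box_{(n)}\chi_n$, shorter ones first. Take fresh letters $y_1,\dots,y_n$, and put $\bar x_k=(\bar p,y_1,\dots,y_k)$. Let $\chi^\flat$ result from $\chi$ by replacing each maximal subformula $\Box_{(j)}\chi_j$ with $y_j$. Then $\chi_j^\flat$ is an $\Sfive$-formula in $\bar x_{j-1}$. Let
\[
\delta^i_k\ =\ \bigwedge\bigl\{\,y_j\leftrightarrow\Box_{(j)}\chi^\flat_j\ \bigm|\ j\leq k,\ \Box_{(j)}\in M_i\,\bigr\}.
\]
Call a tuple of values for $\bar x_k$ in an $L$-algebra \emph{correct} if it makes $\delta^1_k$ and $\delta^2_k$ equal to $1$. This means that each $y_j$ has the value of $\Box_{(j)}\chi_j$. We start with the global consequence, fixing two formulas $\vp$ and $\psi$.

\begin{lemma}\label{lem:global}
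The following are equivalent\textup{:}
\begin{description}
\item[(G1)] $\vp\not\vdash^*_L\psi$\textup{;}
\item[(G2)] some valuation in a rich $L$-algebra gives $\vp=1$ and $\psi\neq1$\textup{;}
\item[(G3)] there is a set $\QS$ of quasistates over $\bar x_n$ such that $\hat\QS\to\vp^\flat\in\Sfive$, $\hat\QS\to\psi^\flat\notin\Sfive$, and $\delta^i_n\land\hat\QS\not\vdash^*_{L_i}\neg\hat\qs$ for all $\qs\in\QS$ and $i=1,2$.
\end{description}
\end{lemma}
\begin{proof}
$\textbf{(G2)}\Rightarrow\textbf{(G1)}$ is soundness. For $\textbf{(G1)}\Rightarrow\textbf{(G3)}$, extend a refuting valuation to a correct tuple and let $\QS$ be its spectrum.

$\textbf{(G3)}\Rightarrow\textbf{(G2)}$ The set $\QS$ is non-empty. For each $i$, take the product of countable $L_i$-algebras witnessing the non-consequences for the $\qs\in\QS$. It contains a tuple with $\delta^i_n=1$ and spectrum exactly $\QS$. Lemma~\ref{lem:join} gives a correct tuple with spectrum $\QS$ in a rich $L$-algebra. Now apply~\eqref{eq:spec}.
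\end{proof}

So global decidability transfers. Moreover, every non-theorem of $L$ is refuted in a rich $L$-algebra, where a fresh $q$ can be chosen to halve $p$. Hence $L$ is divisible.

\medskip

It remains to decide whether $\vp\in L$ using only decision procedures for $L_1$ and $L_2$. Let $A_L$ be the Lindenbaum algebra of $L$. Let $\bar f_k$ be the correct tuple in $A_L$ that consists of the classes of $\bar p,\Box_{(1)}\chi_1,\dots,\Box_{(k)}\chi_k$, and put $\QS_k=\QS(\bar f_k)$. By~\eqref{eq:spec},
\begin{equation}\label{eq:decide}
\vp\in L\quad\text{iff}\quad\hat\QS_n\to\vp^\flat\in\Sfive .
\end{equation}
For $j\leq k$, the restrictions of the members of $\QS_k$ to $\bar x_j$ form the set $\QS_j$. Every correct tuple for $\bar x_k$ is a homomorphic image of $\bar f_k$, so its spectrum is included in $\QS_k$. Since rich $L$-algebras exist, Lemma~\ref{lem:extend} shows that $\QS_0$ contains all quasistates over $\bar p$. The next lemma computes $\QS_k$ from $\QS_{k-1}$.

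\begin{lemma}\label{lem:local}
Let $1\leq k\leq n$ and $\Box_{(k)}\in M_i$. Put $\gamma_k=\delta^i_k\land\hat\QS_{k-1}$, and let $\boxdot$ refer to $M_i$. For every quasistate $\qs$ over $\bar x_k$, the following are equivalent\textup{:}
\begin{description}
\item[(L1)] $\qs\in\QS_k$\textup{;}
\item[(L2)] $\gamma_k\not\vdash^*_{L_i}\neg\hat\qs$\textup{;}
\item[(L3)] $\boxdot^{k+1}\gamma_k\to\neg\hat\qs\notin L_i$.
\end{description}
\end{lemma}
\begin{proof}
$\textbf{(L1)}\Rightarrow\textbf{(L3)}$ holds because $\gamma_k(\bar f_k)=1$ and $\hat\qs(\bar f_k)\neq0$.

\smallskip
$\textbf{(L2)}\Rightarrow\textbf{(L1)}$ Take a tuple $\bar a$ in a countable $L_i$-algebra $A$ with $\gamma_k(\bar a)=1$ and $\hat\qs(\bar a)\neq0$. In the product of $A$ and the $M_i$-reduct of $A_L$, pair $\bar a$ with $\bar f_k$ to obtain a tuple $(\bar b,c)$, where $c$ is the value of $y_k$. Then $\delta^i_k(\bar b,c)=1$, $\qs\in\QS(\bar b,c)$ and $\QS(\bar b)=\QS_{k-1}$. Apply Lemma~\ref{lem:join} to $\bar b$ and to $\bar f_{k-1}$ in the $M_{3-i}$-reduct of $A_L$. As $\delta^{3-i}_k=\delta^{3-i}_{k-1}$, the image of $(\bar b,c)$ is correct. So $\qs\in\QS_k$.

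\smallskip
$\textbf{(L3)}\Rightarrow\textbf{(L2)}$ By Lemma~\ref{lem:rich}, there is a tuple $\bar a$ in a rich $L_i$-algebra with $e_k\land\hat\qs(\bar a)\neq0$, where $e_j=\boxdot^{j+1}\gamma_k(\bar a)$. The $e_j$ are closed, and $\gamma_k(\bar a)\geq e_0\geq\dots\geq e_k$. Write $a_j$ for the value of $y_j$ in $\bar a$, and $\bar a_j$ for the part of $\bar a$ corresponding to $\bar x_j$. For $j=0,\dots,k$, we construct tuples $\bar b_j$, each extending the previous one by an element $b_j$, such that
\begin{equation}\label{eq:inv}
\bar b_j\text{ agrees with }\bar a_j\text{ on }e_j,\qquad\delta^i_j(\bar b_j)=1,\qquad\QS(\bar b_j)\subseteq\QS_j .
\end{equation}
Put $\bar b_0=\bar a_0$, and suppose that $\bar b_{j-1}$ has been constructed.

If $\Box_{(j)}\in M_i$, put $b_j=\Box_{(j)}\chi_j^\flat(\bar b_{j-1})$. On $e_j=\boxdot e_{j-1}$, this element agrees with $\Box_{(j)}\chi_j^\flat(\bar a_{j-1})$, and hence with $a_j$, because $e_j\leq\delta^i_k(\bar a)$. We have $\gamma_j(\bar b_j)=1$, so the implication $\textbf{(L2)}\Rightarrow\textbf{(L1)}$ for $j$ gives $\QS(\bar b_j)\subseteq\QS_j$.

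If $\Box_{(j)}\notin M_i$, then $j<k$ and $\delta^i_j=\delta^i_{j-1}$. Every member of $\QS(\bar b_{j-1})$ is a restriction of a member of $\QS_j$. So Lemma~\ref{lem:extend} gives an element $c$ with $\hat\QS_j(\bar b_{j-1},c)=1$. Put
\[
b_j\ =\ (e_j\land a_j)\lor(\neg e_j\land c).
\]
On the closed element $e_j$, the tuple $\bar b_j$ agrees with $\bar a_j$, and $e_j\leq\hat\QS_{k-1}(\bar a_{k-1})\leq\hat\QS_j(\bar a_j)$. On the closed element $\neg e_j$, it agrees with $(\bar b_{j-1},c)$. Hence $\hat\QS_j(\bar b_j)=1$, and~\eqref{eq:inv} holds.

In the end, $\gamma_k(\bar b_k)=1$. Also, $\hat\qs(\bar b_k)$ agrees with $\hat\qs(\bar a)$ on $e_k$, and so is non-zero.
\end{proof}

If $L_1$ and $L_2$ are decidable, we compute $\QS_1,\dots,\QS_n$ in turn by \textbf{(L3)} and then apply~\eqref{eq:decide}. With oracles for $L_1$ and $L_2$, this takes doubly exponential time. This completes the proof of Theorem~\ref{thm:transfer}. Theorem~\ref{thm:A} follows, as the case of an inconsistent component is trivial.

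\section{Fusions with a Non-Divisible Logic}\label{sec:dichotomy}

We derive Theorem~\ref{thm:B} from the existence of two fixed test logics. Call an $E$-logic \emph{flat} if it contains $\exists p\to p$.

\begin{theorem}\label{thm:test}
There are globally decidable $E$-logics $T$ and $T'$ admitting $E$-homogeneous models, where $T$ is a $\cd$-complete one-variable logic, such that
\begin{itemize}
\item $L\otimes T$ is undecidable for every $E$-logic $L$ that is neither divisible nor flat\textup{;}
\item $L\otimes T'$ is undecidable for every consistent flat $E$-logic $L$.
\end{itemize}
\end{theorem}

The idea is that $T$ has a formula $\sigma_k$ that makes $p$ halvable if $k$ belongs to an undecidable set, and that can otherwise be satisfied without cutting any predicate. The halving formula is too long to be found from $k$.

Fix a recursively enumerable undecidable set $K\subseteq\N$. If $k$ is enumerated into $K$ at stage $t$, put $s(k)=(k+t)^2$. Then $s(k)\geq k$, and it is decidable, given $k$ and $N$, whether $s(k)$ is defined and less than $N$. Let $S$ be the set of non-squares.

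\begin{definition}
Our frames have relations $R_1,\dots,R_4$. The \emph{chain} $\C_n$ has points of heights $0,\dots,n$, and each point is $R_4$-related to all lower ones. Its \emph{head} is the point of height $n$. A world \emph{carries} a set $H\subseteq\N$ if its $R_3$-successors are the heads of chains of its own, with $\aleph_0$ copies of $\C_n$ for each $n\in H$.

The frame $\F_k$ consists of worlds $\rho$, $u_i$ and $v_{i,j}$, for $i,j\in\N$, and the chains they carry. Its $R_1$- and $R_2$-edges are
\[
\rho\,R_1\,u_i,\qquad\rho\,R_1\,v_{i,0},\qquad u_i\,R_2\,v_{i,j}.
\]
The world $\rho$ carries $\{k\}$, and the $v_{i,j}$ carry nothing. Each $u_i$ carries $S$, except that $u_0$ carries $S\cup\{s(k)\}$ if $k\in K$. Put $T=\Log_{\cd}\{\F_k\mid k\in\N\}$.

Let $T'$ be the logic of the frames obtained from the $\F_k\times\Delta$ by merging the $E$-classes $\{u_i\}\times\Delta$, for $i\in\N$, into a single class.
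\end{definition}

\begin{lemma}\label{lem:Tdec}
$T$ and $T'$ are globally decidable and admit $E$-homogeneous models.
\end{lemma}
\begin{proof}
We first decide $T$ by the translation into monadic second-order logic (MSO) of~\cite{HWZ}. Given $\vp$, define $\bar x_n$ and $\chi^\flat$ as in Section~\ref{sec:transfer}, for the four boxes of $T$. Consider a labelling $w\mapsto\qs(w)$ of a frame by quasistates over $\bar x_n$. Say that $\chi$ holds at $(w,t)$ if $\hat\qs(w)\land t\to\chi^\flat\in\Sfive$. Call a choice of types $r(w)\in\qs(w)$ a \emph{run} if, for all $j$ and $w$, the letter $y_j$ is unnegated in $r(w)$ iff $\chi_j$ holds at $(w',r(w'))$ for all $\Box_{(j)}$-successors $w'$ of $w$. Then $\vp$ is refuted in a $\cd$-model on the frame iff there is a labelling such that every $t\in\qs(w)$ is the value at $w$ of some run, and $\vp$ fails at some such $(w,t)$. Indeed, a model gives the labelling by realised types, and a labelling gives a model whose domain is the set of runs. The condition is expressed by an MSO sentence $\theta$, computable from $\vp$. Let $m$ be its quantifier rank.

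The rank $m$ MSO types of finite linear orders are effectively eventually periodic. So we can compute $N$ and $\pi\geq1$ such that $\C_l\equiv_m\C_{l+\pi}$, with heads distinguished, for all $l\geq N$. Let $\tilde l=l$ for $l<N$. For $l\geq N$, let $\tilde l$ be the number in $[N,N+\pi)$ congruent to $l$ modulo $\pi$. Obtain $\tilde\F_k$ from $\F_k$ by replacing each chain $\C_l$ with $\C_{\tilde l}$. Playing the Ehrenfeucht--Fra\"iss\'e game separately on each chain shows that $\F_k\equiv_m\tilde\F_k$.

Every infinite arithmetic progression meets $S$. So in $\tilde\F_k$, each $u_i$ carries $(S\cap[0,N))\cup[N,N+\pi)$, except that $u_0$ also carries $s(k)$ if $s(k)$ is defined and less than $N$. In particular, $\tilde\F_k\cong\tilde\F_{\tilde k}$. Thus $\vp\notin T$ iff $\theta$ holds in $\tilde\F_k$ for some $k<N+\pi$. Each of these frames has only finitely many kinds of chains and is effectively MSO-interpretable in the infinitely branching tree. So the condition is decidable by Rabin's theorem~\cite{Rabin}.

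For $T'$, add to $\F_k$ the equivalence $R_5$ whose only non-singleton class is $\{u_i\mid i\in\N\}$. Then $\vp\in T'$ iff the result of replacing $\forall$ by $\forall\Box_5$ in $\vp$ is $\cd$-valid on the expanded frames. The same argument decides this.

In the frames for both logics, every point reachable from a given one is reachable with at most three steps along $R_1,\dots,R_4$, interspersed with $E$-steps. So both contain $\boxdot^4p\to\boxdot^5p$, and by~\eqref{eq:ded} their global consequences reduce to theoremhood. Finally, the countermodels above have domains of size at most $2^{\aleph_0}$. Replacing each individual by $\kappa\geq2^{\aleph_0}$ copies makes them $E$-homogeneous.
\end{proof}

The formula $h_l=\Diamond_4^l\top\land\neg\Diamond_4^{l+1}\top$ defines height $l$. So $c_k=\Diamond_1\top\land\Diamond_3h_k$ holds at the root $\rho$ of $\F_k$ and at no other world of any of our frames. For $k\in K$, the formula $\mu_k=\Diamond_3h_{s(k)}$ holds at $u_0$ and at no other $R_1$-successor of that root. Define
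\[
\sigma_k\ =\ \exists p\ \to\ c_k\land\forall(\neg p\to\Box_1\neg q)\land\Box_1\exists q\land\Box_1\forall(q\to\Box_2\neg q).
\]

\begin{lemma}\label{lem:halt}
If $k\in K$, then $\sigma_k\to\half(p,\Diamond_1(\mu_k\land q))\in T$.
\end{lemma}
\begin{proof}
If $\sigma_k$ and $\exists p$ hold at a world, then this world is the root of $\F_k$. Choose individuals $x$ and $x'$ satisfying $q$ at $u_0$ and at $v_{0,0}$, respectively. Both satisfy $p$ at $\rho$, by the second conjunct. By the last conjunct, $x'$ does not satisfy $q$ at $u_0$. So $\Diamond_1(\mu_k\land q)$ holds at $\rho$ for $x$ but not for $x'$.
\end{proof}

\begin{lemma}\label{lem:nonhalt}
Let $k\notin K$, let $L$ be an $E$-logic that is not flat, and let $\vp\notin L$ be a formula in the language of $L$ that does not contain $q$. Then $\sigma_k\not\vdash^*_{L\otimes T}\vp$.
\end{lemma}
\begin{proof}
Take a valuation refuting $\vp$ in a countable $L$-algebra $A$, and let $a$ be the value of $p$. As $L$ is not flat, some countable $L$-algebra $Y$ has an element $y$ with $e=\exists y\land\exists\neg y\neq0$. By the J\'onsson--Tarski and L\"owenheim--Skolem theorems, we may regard $A$ and $Y$ as algebras of subsets of countable sets $X_A$ and $X_Y$, with $\exists$ given by an equivalence $E$. Fix an $E$-class $Z\subseteq e$. It meets both $y$ and its complement.

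Let $G$ be the disjoint union of $X_A$ and copies $X_Y^\lambda$ of $X_Y$, for $\lambda\in I=\{u,v\}\cup\N$. Superscripts will indicate copies of points and sets. The $L$-algebra $B=A\times Y^I$ is an algebra of subsets of $G$. Define a frame $\G=(G,E,R_1,\dots,R_4)$ by the following edges, where $x\in\exists a$ and $z'\in Z$:
\[
\begin{array}{ll}
x\,R_1\,z'^{\,u}\ \text{ and }\ x\,R_1\,z'^{\,v}&\text{if }x\in a\text{ or }z'\notin y;\\[2pt]
z^u\,R_2\,z'^{\,v}&\text{if }z\in e\text{, and }z\notin y\text{ or }z'\notin y;\\[2pt]
x\,R_3\,z'^{\,k}\ \text{ and }\ z^u\,R_3\,z'^{\,l}&\text{for }z\in e\text{ and }l\in S;\\[2pt]
z^l\,R_4\,z^m&\text{for }z\in X_Y\text{ and }m<l.
\end{array}
\]
The values of $\Diamond_1$, $\Diamond_2$ and $\Diamond_3$ are unions of some of the sets $a$, $\exists a\setminus a$, $(e\cap y)^u$ and $(e\setminus y)^u$. The $l$th component of $\Diamond_4U$ is the union of the components of $U$ with indices $m<l$, and its other components are empty. So $B$ is closed under all four operators.

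Give $q$ the value $y^u\cup y^v$, and keep the values of the other letters in $A$, with empty components elsewhere. Inspection of the edges shows that $\sigma_k$ holds throughout $\G$. Projecting onto $A$ shows that $\vp\neq1$. It remains to prove that $\G$ validates $T$, for then $B$ is an $L\otimes T$-algebra.

Let $X$ be an $E$-class of $\G$. If $X\subseteq X_Y^l$ for some $l\in\N$, then $X$ generates a copy of $\C_l\times X$. If the points of $X$ have no successors, it generates a copy of $\C_0\times X$. In both cases $T$ is valid on $X$, because every chain is a generated subframe of $\F_k$. Two cases remain: $X\subseteq\exists a$ and $X\subseteq e^u$. Let $\F$ be $\F_k$ in the first case, and the subframe of $\F_k$ generated by $u_0$ in the second. Assign a class $X_w$ to each world $w$ of $\F$: the generating world gets $X$, the other $u_i$ get $Z^u$, the $v_{i,j}$ get $Z^v$, and the chain points of height $l$ get $Z^l$.

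Let $\Delta$ be the set of maps $r$ such that, for all $w$, we have $r(w)\in X_w$ and $r$ maps $R_m(w)$ onto $R_m(r(w))$ for $m=1,\dots,4$. We claim that each point of each $X_w$ is $r(w)$ for some $r\in\Delta$. Given this, $(w,r)\mapsto r(w)$ is a p-morphism from $\F\times\Delta$ into $\G$ whose image includes $X$, and so $T$ is valid on $X$.

Members of $\Delta$ can be built downwards from any value at the generating world, using enumerations in which repetitions are allowed.
\begin{itemize}
\item Given $x=r(\rho)$, let the pairs $(r(u_i),r(v_{i,0}))$, for $i\in\N$, enumerate the $R_2$-related pairs of points of $R_1(x)$. Every point of $R_1(x)$ occurs in such a pair, since $Z\not\subseteq y$.
\item Given $r(u_i)$, let the $r(v_{i,j})$ that are not yet defined enumerate $R_2(r(u_i))$.
\item If $w$ carries $l$, let the values at the heads of its copies of $\C_l$ enumerate $Z^l$. Keep the underlying point of $Z$ constant along each chain. This covers exactly $R_3(r(w))$, because $k\notin K$ and so every $u_i$ carries $S$.
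\end{itemize}
One entry of any of these enumerations can be prescribed. To obtain a given value at a world $w$ other than the generating one, start with $r(\rho)\in a$ in the first case, and choose $r(u_i)\notin y^u$ if $w=v_{i,j}$. Then all of $X_w$ is available at $w$. These choices are possible because a class in $\exists a$ meets $a$, and a class in $e^u$ is not included in $y^u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Let $L$ be neither divisible nor flat. By~\eqref{eq:ded}, there are $n$ and $\vp\notin L$, not containing $q$, with $\boxdot^n\half(p,q)\to\vp\in L$. Here $\boxdot$ refers to the signature of $L$. If $k\in K$, then Lemma~\ref{lem:halt} and substitution for $q$ give $\boxdot^n\sigma_k\to\vp\in L\otimes T$. If $k\notin K$, this formula is not in $L\otimes T$, by Lemma~\ref{lem:nonhalt}. So $K$ reduces to $L\otimes T$.

Now let $L$ be consistent and flat. If $k\in K$, then $T'$ contains $c_k\to\Diamond_1(\exists\mu_k\land\neg\mu_k)$, as witnessed by $u_1$. So $\neg c_k\in L\otimes T'$. If $k\notin K$, identify all individuals, each $u_i$ with $u_0$, each $v_{i,j}$ with $v_{0,j}$, and the chains of $u_i$ with those of $u_0$. This gives a p-morphic image of a frame for $T'$ in which $E$ is the identity and $c_k$ is satisfiable. So $\neg c_k$ is not in the least flat extension $T''$ of $T'$. Once $\forall$ is deleted, $L\otimes T'$ is the ordinary fusion of the consistent logics $L$ and $T''$, which is conservative~\cite{Thomason,Wolter}. Hence $\neg c_k\notin L\otimes T'$.
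\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The `only if' claims follow from Theorem~\ref{thm:test}, since the inconsistent logic is divisible. The `if' claims for divisible $L$ follow from Theorem~\ref{thm:A}. It remains to consider a flat $L$ and a (globally) decidable one-variable logic $L'$. Let $L''$ be the least flat extension of $L'$. Since $\Box\forall p\to\forall\Box p\in L'$, the closed elements of any $L'$-algebra form a subalgebra, and this is an $L''$-algebra. So replacing every letter $p$ by $\forall p$ reduces $L''$ to $L'$, and $\vdash^*_{L''}$ to $\vdash^*_{L'}$. Now $L\otimes L'$ is the ordinary fusion of $L$ and $L''$, and ordinary fusions preserve both kinds of decidability~\cite{Wolter}.
\end{proof}

\begin{corollary}
Neither local nor global decidability is preserved under fusions of one-variable logics, even if both components are conservative over $\Sfive$.
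\end{corollary}
\begin{proof}
Let $L$ be the logic of the frames with a single $E$-class in which $\Box$ is interpreted by $\neq$. It contains $\Box\forall p\to\forall\Box p$, is conservative over $\Sfive$, and is globally decidable, being a fragment of monadic first-order logic with equality. We have $\half(p,q)\vdash^*_L\neg(p\land\Box\neg p)$, so $L$ is neither divisible nor flat. Thus $L\otimes T$ is undecidable.
\end{proof}

\section{Fusions of Logics with Two or More Variables}

We now allow any number of variables and predicate letters of all arities, but no equality. A first-order modal logic contains classical first-order logic and the $\mathbf{K}$-axioms, and is closed under Modus Ponens, Generalisation, Necessitation and Substitution. Fusions and $\Log_d$ are defined as before.

Let $\mathcal{C}$ be the class of frames $(W,\neq,\mathrm{id}_U)$, for boxes $\Box$ and $\Box'$, such that $U\subseteq W$ and $\aleph_0\leq|U|<|W|$. Every $\xd$-model on such a frame has constant domain. So $L_1=\Log_{\cd}\mathcal{C}$ is both $\xd$- and $\cd$-complete. The same is true of $L_2=\mathbf{QS5}$, whose box we write as $\blacksquare$.

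\begin{theorem}\label{thm:two}
$L_1$ and $L_2$ are recursively enumerable. There is a two-variable sentence outside $L_1\otimes L_2$ that, for $d\in\{\xd,\cd\}$, is $d$-valid on every frame on which the two-variable formulas of $L_1\cup L_2$ are $d$-valid.
\end{theorem}

This implies Theorem~\ref{thm:C}: every set of formulas that includes the two-variable fragments of $L_1$ and $L_2$ and is included in $L_1\otimes L_2$ misses a two-variable sentence valid on its frames. The idea of the proof is that $L_1$ can compare two cardinals, while the fusion can compare infinitely many and thereby express well-foundedness.

\begin{lemma}\label{lem:re}
$L_1$ is recursively enumerable.
\end{lemma}
\begin{proof}
We use two classical results. By Vaught's two-cardinal theorem~\cite[Section~3.2]{CK}, a countable theory that has a model $\mathfrak{M}$ with $\aleph_0\leq|U^{\mathfrak{M}}|<|\mathfrak{M}|$ has one with $|U^{\mathfrak{M}}|=\aleph_0$ and $|\mathfrak{M}|=\aleph_1$. By~\cite{Keisler}, the unsatisfiable sentences of first-order logic with the quantifier `there are uncountably many' form a recursively enumerable set.

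We have $\vp\notin L_1$ iff the standard translation of the refutability of $\vp$ has a model with $\aleph_0\leq|U|<|W|$. Passing to an elementary substructure, we may assume that the model has size $|W|$, and add a bijection between $W$ and the universe. By Vaught's theorem, we may then require $U$ to be countably infinite and $W$ uncountable. This is expressible with the above quantifier, together with a linear order on $U$ without a last element.
\end{proof}

Write $\Box^+\chi=\chi\land\Box\chi$, and let $\Diamond^+$ be its dual. Let $\alpha=\Diamond'\top$. Define the sentences
\begin{align*}
\mathsf{name}\ =\ {}&\Box^+\exists x\,N(x)\ \land\ \Box^+\forall x\,(N(x)\to\Box\neg N(x)),\\[3pt]
\mathsf{inj}\ =\ {}&\forall x\,\bigl(\Diamond^+N(x)\to\Diamond^+(\alpha\land J(x))\bigr)\ \land\ \forall x\forall y\,\bigl(\Diamond^+(J(x)\land J(y))\to\Diamond^+(N(x)\land N(y))\bigr),\\[3pt]
\mathsf{less}\ =\ {}&\mathsf{name}\ \land\ \forall x\,(\Diamond^+N(x)\to Y(x))\ \land\ \forall x\forall y\,\bigl(\Diamond^+(N(x)\land\Diamond N(y))\to\neg I(x,y)\bigr)\\
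&\land\ \forall x\,\bigl(X(x)\to\Diamond^+(\alpha\land P(x))\bigr)\ \land\ \forall x\forall y\,\bigl(\Diamond^+(P(x)\land P(y))\to I(x,y)\bigr).
\end{align*}
At a given world, call a set of individuals \emph{independent} if no two distinct members are $I$-related. Let $\|X\|$ be the supremum of the cardinalities of the independent subsets of $X$. Call a frame \emph{good} if it $d$-validates the two-variable formulas of $L_1\cup L_2$.

\begin{lemma}\label{lem:less}
If $\mathsf{less}$ holds at a world $w$ of a $d$-model on a good frame, then $\|X\|<\|Y\|$ at $w$.
\end{lemma}
\begin{proof}
First, $\neg(\mathsf{name}\land\mathsf{inj})\in L_1$. Indeed, suppose both sentences hold in a model on a frame from $\mathcal{C}$. For each $v\in W$, choose $n_v$ satisfying $N$ at $v$; it satisfies $N$ at no other world. Choose $f(v)\in U$ at which $n_v$ satisfies $J$. If $f(v)=f(v')$, then $n_v$ and $n_{v'}$ satisfy $N$ at a common world, so $v=v'$. Thus $|W|\leq|U|$, a contradiction.

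Now consider the given model, and let $R$ interpret $\Box$. As $L_1$ contains $p\to\Box\Diamond p$ and $\Diamond\Diamond p\to p\lor\Diamond p$, any two distinct worlds of $W_w=\{w\}\cup R(w)$ are $R$-related, and they have the same domain. Let $U_w$ be the set of worlds of $W_w$ that satisfy $\alpha$. Suppose there is an injection $f\colon W_w\to U_w$. Interpret $J$ at $f(v)$ as $N$ is interpreted at $v$, and as empty elsewhere. Then $\mathsf{name}\land\mathsf{inj}$ holds at $w$, which is impossible on a good frame. So $|U_w|<|W_w|$.

By the first line of $\mathsf{less}$, individuals $n_v$ chosen as above, for $v\in W_w$, are distinct and form an independent subset of $Y$. By the second line, each member of an independent subset of $X$ satisfies $P$ at some world of $U_w$, and distinct members do so at distinct worlds. Hence $\|X\|\leq|U_w|<|W_w|\leq\|Y\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
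Given a finite set $\mathcal{T}$ of tile types and $t_0\in\mathcal{T}$, it is $\Sigma^1_1$-complete to decide whether $\mathcal{T}$ tiles $\N\times\N$ with $t_0$ occurring infinitely often in the first column~\cite{Harel}. Take unary predicates $P_t$, for $t\in\mathcal{T}$. Let $\mathsf{tile}$ be the classical two-variable sentence saying that every individual satisfies exactly one $P_t$ and has an $H$- and a $V$-successor, and that the tiles match along $H$ and $V$. Let $\theta_{\mathcal{T},t_0}$ be the conjunction of $\mathsf{tile}$ and the following sentences, of which~\eqref{eq:grid} comes from~\cite{KKZ}:
\begin{gather}
\forall x\forall y\,\bigl(\blacklozenge O(x,y)\to\blacksquare O(x,y)\bigr),\quad\text{for }O\in\{H,V,S,I\},\label{eq:rigid}\\
\forall x\,\blacklozenge D(x)\land\blacksquare\forall x\forall y\,\bigl[V(x,y)\land\exists x\,(D(x)\land H(y,x))\to\forall y\,\bigl(H(x,y)\to\forall x\,(D(x)\to V(y,x))\bigr)\bigr],\label{eq:grid}\\
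\exists x\,C(x)\ \land\ \forall x\forall y\,\bigl(C(x)\land V(x,y)\to C(y)\bigr),\label{eq:column}\\
\forall x\forall y\,\bigl(C(x)\land V(x,y)\land\neg P_{t_0}(x)\to\blacklozenge(D(x)\land D'(y)\land\mathsf{less})\bigr),\label{eq:compare}\\
\blacksquare\forall x\forall y\,\bigl[(D(x)\land Y(y)\to S(x,y))\land(D'(x)\land S(x,y)\to X(y))\bigr].\label{eq:link}
\end{gather}

Suppose $\theta_{\mathcal{T},t_0}$ holds at a world of a model on a good frame. The $\blacksquare$-relation is an equivalence. On the class of this world, the domain is constant and, by~\eqref{eq:rigid}, so are $H$, $V$, $S$ and $I$. By~\eqref{eq:grid}, $V(a,b)$, $H(a,a')$ and $H(b,b')$ imply $V(a',b')$. Choose a $V$-path $a_{0,0},a_{0,1},\dots$ in $C$ by~\eqref{eq:column}, and let $a_{i+1,j}$ be any $H$-successor of $a_{i,j}$. Then $V(a_{i,j},a_{i,j+1})$ for all $i$ and $j$, so we obtain a tiling. Let $\kappa_j=\|\{b\mid S(a_{0,j},b)\}\|$. If $a_{0,j}$ does not satisfy $P_{t_0}$, then~\eqref{eq:compare}, \eqref{eq:link} and Lemma~\ref{lem:less} give $\kappa_{j+1}\leq\|X\|<\|Y\|\leq\kappa_j$, with $X$ and $Y$ taken at the world provided by~\eqref{eq:compare}. Since the cardinals are well-ordered, $t_0$ occurs infinitely often in the first column.

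Conversely, suppose there is such a tiling. Use the domain $\N^2\times\omega_\omega$, and say that $(g,\xi)$ lies over the grid point $g$. Interpret the $P_t$, $H$, $V$ and $C$ at all worlds by the tiling, the two successor relations and the first column, applied to the underlying grid points. Let $I$ be the identity. For $g$ in the first column, let $n(g)$ be the distance from $g$ up to the nearest occurrence of $t_0$ at or above $g$. For other $g$, let $n(g)=0$. Put $\Delta_g=\N^2\times\omega_{n(g)}$, and let $S(a,b)$ hold iff $b\in\Delta_g$, where $a$ lies over $g$.

Take a $\blacksquare$-class $\{w_g\mid g\in\N^2\}$, and write $g'=g+(0,1)$. At $w_g$, let $D$ and $D'$ consist of the individuals over $g$ and $g'$, respectively, and let $Y=\Delta_g$ and $X=\Delta_{g'}$. Place each $w_g$ in a frame of its own from $\mathcal{C}$, whose other worlds form singleton $\blacksquare$-classes. If $g$ is in the first column and its tile is not $t_0$, then $n(g)=n(g')+1$, and we choose this frame with $|W|=\aleph_{n(g)}$ and $|U|=\aleph_{n(g')}$. On it, let the extensions of $N$ be the singletons given by a bijection $W\to\Delta_g$. Let the extensions of $P$ be the singletons given by a bijection $U\to\Delta_{g'}$, and let $P$ be empty outside $U$. Then $\mathsf{less}$ holds at $w_g$. The resulting frame validates $L_1\otimes L_2$, and $\theta_{\mathcal{T},t_0}$ holds at $w_{(0,0)}$.

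So $\neg\theta_{\mathcal{T},t_0}\in L_1\otimes L_2$ implies that there is no recurrent tiling, which in turn implies that $\neg\theta_{\mathcal{T},t_0}$ is valid on all good frames. By Lemma~\ref{lem:re}, $L_1\otimes L_2$ is recursively enumerable, whereas the set of instances without a recurrent tiling is not. Hence, for some such instance, $\neg\theta_{\mathcal{T},t_0}\notin L_1\otimes L_2$.
\end{proof}

\section{Discussion}

Divisibility is the exact condition under which a logic can be fused safely with the logics of~\cite{KSW}, with flat logics as the only exception in the one-variable setting. Completeness transfer, on the other hand, stops at one variable. We leave the following questions open.
\begin{itemize}
\item The test logic $T$ is defined semantically. Does Theorem~\ref{thm:B} remain true if $L'$ ranges over finitely axiomatisable logics only? Does its second part remain true if $L'$ ranges over $\xd$-complete logics only? Lemma~\ref{lem:halt} uses constant domains.
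\item The repair step in Lemma~\ref{lem:local} uses the fact that the complement of a closed element is closed. What replaces divisibility for shared modalities that are not symmetric?
\item Our reduction of $L_1\otimes L_2$ to its components takes doubly exponential time. Is this necessary?
\item The frame class in Theorem~\ref{thm:two} is not elementary. Is there a syntactic condition, in the spirit of divisibility, that characterises completeness transfer for full first-order modal logics?
\end{itemize}

\end{document}
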